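# Nonconvex Matrix Completion in Any Basis and under Any Linear Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Results on the absence of spurious local minima in matrix completion have been tied to entrywise sampling and the squared loss. Their sample size is quadratic in the rank and in the condition number, and it does not fall when prior information is available. We prove one theorem without these restrictions. A rank-$r$ matrix is observed through a random subset of an arbitrary dictionary of $N$ linear measurements, under any smooth strongly convex loss and any smooth convex prior that together make the fully observed problem well conditioned. Let $K$ be the largest leverage of a measurement on the row and column spaces of the matrix. We construct an explicit factored objective for which $K$ times three logarithmic factors of samples make every second-order critical point accurate, and exact in the noiseless case. The sample size does not depend on the condition number $\kappa$, and the factors have $O((r+\log N)\log 2\kappa)$ columns when $N$ is at least the matrix dimension. For least squares, exactly $r$ columns suffice at the cost of a factor $\kappa$ and one more logarithm in the sample size. Applications include subspace-constrained, skew-symmetric, Hankel and one-bit completion. In some orthonormal bases of $s\times s$ matrices the landscape is benign with $O(s\log^3 s)$ coefficients, while nuclear norm minimization needs a constant fraction of all $s^2$.

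## 1 Introduction

A low-rank matrix can often be reconstructed from a few of its entries, and in practice this is done by local search over two factors. Ge, Lee and Ma (2016) and Ge, Jin and Zheng (2017) explained why this works: a regularized least squares objective has no spurious local minimum. Chen and Li (2019) sharpened the analysis. Chen, Li and Ma (2020) extended it to linearly parameterized factors, under a condition they call correlated parametric factorization.

For square matrices of size $n$ and incoherence $\mu$, the last two papers need order $n\max\{\mu r\log n,\ \mu^2r^2\kappa^2\}$ entries, however much prior information is available. Chen, Li and Ma ask for a sample size that adapts to subspace constraints, and for more general structures. Behind both requests is a broader question: what determines the number of samples at which a factored problem becomes benign?

We study this question in the following form. Let $M^\star\in\mathbb R^{n_1\times n_2}$ have rank $r\ge1$ and reduced SVD $U^\star\Sigma V^{\star\top}$, with singular values $\sigma_1\ge\dots\ge\sigma_r$ and $\kappa=\sigma_1/\sigma_r$. Let $A_1,\dots,A_N$ be known matrices. We receive data about $\langle A_a,M^\star\rangle$ for $a$ in a random set $\Omega\subset[N]$ of expected size $m$. A candidate $Z$ is scored by
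$$
\mathcal F(Z)=\frac1m\sum_{a\in\Omega}\rho_a(\langle A_a,Z\rangle)+\Pi(Z),
$$
where $\rho_a$ is a loss, such as $\frac12(z-y_a)^2$, and $\Pi$ is a convex penalty expressing prior information. The *leverage* of the problem is
$$
K=\max\Big\{2r,\ \max_{a\in[N]}\big(\|A_a^\top U^\star\|_F^2+\|A_aV^\star\|_F^2\big)\Big\}.\tag{1.1}
$$
This is the quantity that controls sampling on the tangent space at $M^\star$, and hence local recovery. We show that, up to logarithms, it also controls the global geometry. Three examples indicate its size.

- For entrywise sampling, $K\le\mu r(n_1+n_2)$.
- For column and row spaces lying in known incoherent subspaces of dimensions $s_1,s_2$, $K=O(\mu r(s_1+s_2))$.
- For a square Hankel matrix, $K=O(\mu r)$.

We now define the objective. Put
$$
n=n_1+n_2,\qquad q=\lceil\log_2(N+n)\rceil,\qquad \widetilde H=\begin{bmatrix}0&H\\H^\top&0\end{bmatrix},\qquad B_a=\widetilde A_a,\qquad B_0=I_n .
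$$
Fix dyadic scales $d_j=2^{j-1}d_1>0$ for $j\in[J]$, a block width $k$, and $D=\operatorname{diag}(d_1I_k,\dots,d_JI_k)$. The variables are the stacked factors $W=[X;Y]\in\mathbb R^{n\times Jk}$ and an auxiliary matrix $Q$ of the same size. With $\theta=[W;Q]$ and $Z=XDY^\top$, set
$$
F(\theta)=\frac{\mathcal F(Z)+\gamma\|WD-\widetilde ZQ\|_F^2}{1-h(\theta)}\qquad\text{on }\{h<1\},\tag{1.2}
$$
$$
h(\theta)=\sum_{a=0}^N\Big(\frac{\|B_aW\|_F^2}{\alpha^2}\Big)^q+\Big(\frac{4\|\theta\|_F^2}{k}\Big)^q+\operatorname{tr}\Big[\Big(\frac{\theta\theta^\top}{2^{10}}\Big)^q\Big].
$$
For least squares with a linear prior, $F$ is a ratio of polynomials on an open convex set.

Each ingredient has a specific role.

- The scales let every singular value be represented by a column of bounded size. This removes $\kappa$ from the sample size.
- The term with $Q$ is a weight decay that is waived in directions where $Z$ is already large. It suppresses surplus columns without biasing the solution.
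- The denominator keeps the factors incoherent. Unlike a constraint, it leaves the second-order conditions valid in every direction.

### 1.1 Related Work

Under a restricted isometry property, benign landscapes were obtained by Bhojanapalli, Neyshabur and Srebro (2016), and for general losses by Zhu et al. (2018), whose one-bit result requires all entries. R. Y. Zhang (2022) showed that extra columns compensate for a badly conditioned loss. McRae (2026) needs the upper isometry only on the tangent space, a feature that our proof shares, and notes that his lower isometry assumption fails for completion. To our knowledge, the bound of Chen and Li is the best landscape result for entrywise sampling, and none is known for a general basis.

Gross (2011) proved that nuclear norm minimization recovers a matrix from few coefficients in any basis. Besides a bound on (1.1), he requires every basis element to have small overlap with $U^\star V^{\star\top}$. Y. Chen (2015) removed this joint incoherence condition for the standard basis. We do not need it in any basis, although the nuclear norm does (Proposition 2.6).

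For entrywise sampling, particular methods now reach sample sizes linear in $r$, with fewer logarithms than ours. See Cai, Lu and You (2026) and arXiv:2612.47139 for nonconvex algorithms, and Yan et al. (2026) for the nuclear norm. Yang and Ma (2026) study completion with side information, and Y. Chen and Chi (2014) treat Hankel matrices by convex programming. Our subject is different: we describe all second-order critical points of one objective, for every dictionary.

Several of our tools come from elsewhere. Averaging second-order conditions over random directions appears in Mei et al. (2017) and McRae and Boumal (2024). The treatment of ratios is that of Dinkelbach (1967). Covering numbers were derived from mistake bounds by T. Zhang (2002). Our matrix potential is a multiscale version of those in Tropp (2012) and Foster, Rakhlin and Sridharan (2018). The passage from coverings to an isometry follows Bourgain (2014) and Haviv and Regev (2016).

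### 1.2 Notation

We write $\|\cdot\|$ for the spectral or Euclidean norm, and $[X;Y]$ for vertical stacking. Thus $K=\max_{0\le a\le N}\|B_a[U^\star;V^\star]\|_F^2$. The tangent space is $T=\{U^\star L_1^\top+L_2V^{\star\top}\}$, and $\|\mathcal P_TA_a\|_F^2\le K$. The incoherence $\mu$ is the least number such that the rows of $U^\star$ and $V^\star$ have squared norms at most $\mu r/n_1$ and $\mu r/n_2$. We put
$$
\|H\|_\Omega^2=\frac1m\sum_{a\in\Omega}\langle A_a,H\rangle^2,\qquad \|H\|_p^2=\mathbb E\|H\|_\Omega^2 .
$$
The letter $C$ denotes absolute constants that may change from line to line.

A point $\theta$ is *second-order critical* for $F$ if $F(\theta+\delta)\ge F(\theta)-o(\|\delta\|_F^2)$. Every local minimum qualifies. For $C^2$ functions this means $\nabla F=0$ and $\nabla^2F\succeq0$.

### 1.3 Organization of the Paper

Section 2 states the assumptions, the two theorems and their consequences. Section 3 proves them from a concentration result and three lemmas, whose proofs are in the appendices. Section 4 lists what remains open.

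## 2 Main Results

### 2.1 Assumptions

**Model 1.** Each $a\in[N]$ belongs to $\Omega$ independently with probability $p_a\ge1/N$, and $m=\sum_ap_a$.

The objective uses the $p_a$ only through $m$. Fix a number $\beta\ge1$.

**Assumption 1 (Convexity).** Each $\rho_a$ is nonnegative and $1$-strongly convex, with $\beta$-Lipschitz derivative. The prior $\Pi$ is nonnegative and convex, with $\beta$-Lipschitz gradient, and $\Pi(M^\star)=0$.

**Assumption 2 (Well-posedness with full data).** For all $H\in\mathbb R^{n_1\times n_2}$,
$$
\|H\|_p\le\|H\|_F,\qquad \|H\|_p^2+2\Pi(M^\star+H)\ge\beta^{-1}\|H\|_F^2 .
$$

For example, suppose $M^\star$ lies in a known affine space with direction $\mathcal S$. Let $A_a/\sqrt N$ be any orthonormal basis of $\mathcal S$, let $p_a=m/N$, and let $\Pi$ be half the squared distance to the affine space. Then Assumption 2 holds with $\beta=1$. No compatibility between $\mathcal S$ and the factorization is required.

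### 2.2 A Meta-Theorem

**Theorem 2.1.** There are absolute constants $c_0,C_0,C_1>0$ with the following property. Assume Model 1 and Assumptions 1 and 2. Suppose $d_1\le\sigma_r$, $\sigma_1\le2d_J$, and
$$
\gamma=c_0/\beta,\qquad \alpha^2\ge2^{10}K,\qquad k\ge C_0(\beta^2r+q),\qquad m\ge C_0\beta\alpha^2q^3 .\tag{2.1}
$$

(i) On an event that depends only on $\Omega$ and has probability at least $1-(N+n)^{-3}$, every second-order critical point of (1.2) satisfies
$$
\|Z-M^\star\|_F^2\le C_1\beta\,\mathcal F(M^\star).
$$
The losses may depend on $\Omega$. In particular, for noiseless least squares, every such point has $Z=M^\star$.

(ii) Suppose that, given $\Omega$, the variables $\xi_a=\rho_a'(\langle A_a,M^\star\rangle)$ are independent and satisfy $\mathbb Ee^{t\xi_a}\le e^{\nu^2t^2/2}$ for all $t$. Then, with probability at least $1-2(N+n)^{-3}$, every second-order critical point satisfies
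$$
\|Z-M^\star\|_F^2\le C_1\beta^2\,\frac{\nu^2\alpha^2q}{m}+\frac{C_1\beta\,\mathcal F(M^\star)}{(N+n)^{3}} .
$$

With $\alpha^2\asymp K$ and bounded $\beta$, the sample size is $O(Kq^3)$ and the main term of the squared error is $O(\nu^2Kq/m)$. For least squares, part (i) bounds the error by a constant times the root mean square of an arbitrary perturbation.

Little tuning is needed. In the noiseless case one can take the largest $\alpha$ allowed by (2.1), without knowing $K$. The choice $J=\lfloor\log_2\kappa\rfloor+1$ is possible. Overestimating the rank or the range of the spectrum costs columns but no samples.

For least squares we can also work at the exact rank. For $W=[X;Y]\in\mathbb R^{n\times r}$, define on $\{g<1\}$
$$
F_0(W)=\frac{\mathcal F(XY^\top)+\frac18\|X^\top X-Y^\top Y\|_F^2}{1-g(W)},\qquad g(W)=\frac1{\alpha^2}\Big(\sum_{a=0}^N\|B_aW\|_F^{2q}\Big)^{1/q}.
$$

**Theorem 2.2.** Assume Model 1 and $\|H\|_p=\|\mathcal P_{\mathcal S}H\|_F$ for some subspace $\mathcal S$. Let $\rho_a(z)=\frac12(z-\langle A_a,M^\star\rangle)^2$ and $\Pi(Z)=\frac12\operatorname{dist}(Z,M^\star+\mathcal S)^2$. Suppose
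$$
\alpha^2\ge24qK\sigma_1,\qquad m\ge C_0\alpha^2q^3/\sigma_r .
$$
Then, with probability at least $1-(N+n)^{-3}$, every second-order critical point of $F_0$ satisfies $XY^\top=M^\star$.

The same holds when $F_0$ is restricted to a linear space of factors with the correlated parametric factorization property. This means that for each $W$ in the space, the space contains some $W^\star=[X^\star;Y^\star]$ with
$$
X^\star Y^{\star\top}=M^\star,\qquad X^{\star\top}X^\star=Y^{\star\top}Y^\star,\qquad W^\top W^\star\succeq0 .\tag{2.2}
$$

The smallest sample size allowed here is $O(\kappa Kq^4)$. In the corollaries below, sampling is uniform and the parameters are tuned as in the theorems, with $\alpha$ of the smallest permitted order.

### 2.3 Standard, Skew-Symmetric and Hankel Matrix Completion

Suppose that some entries of $M^\star$ are known to vanish, and that the others are divided into $N\ge n_{\min}=\min(n_1,n_2)$ classes. Within a class the entries agree up to known signs, and no class meets a row or a column twice. Each class is revealed with probability $p$. This covers unstructured, symmetric, skew-symmetric, Toeplitz and Hankel matrices.

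**Corollary 2.3.** For every such structure, $K\le2\mu rN/n_{\min}$. Hence Theorem 2.1 applies when $p\ge C\mu r\log^3n/n_{\min}$, and Theorem 2.2 applies when $p\ge C\kappa\mu r\log^4n/n_{\min}$.

For square matrices, the first rate improves on that of Chen and Li once $\mu r\kappa^2\gg\log^3n$. It is within $\log^2n$ of the lower bound of Candès and Tao (2010) for unstructured completion.

### 2.4 Nonconvex Subspace-Constrained Matrix Completion

Let $M=\bar UM^\star\bar V^\top$ be a $\mu$-incoherent $m_1\times m_2$ matrix. Here $\bar U$ and $\bar V$ are known and have $s_1$ and $s_2$ orthonormal columns. Their rows have squared norms at most $\bar\mu s_1/m_1$ and $\bar\mu s_2/m_2$. We observe entries of $M$.

**Corollary 2.4.** Here $K\le\mu\bar\mu r(s_1+s_2)$. Hence Theorem 2.1 applies with $C\mu\bar\mu r(s_1+s_2)\log^3(m_1+m_2)$ expected entries.

The ambient dimensions enter only through logarithms. This is the dependence that Chen, Li and Ma saw in their experiments and left open.

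### 2.5 Nonconvex One-Bit Matrix Completion

Let $M$ be a $\mu$-incoherent matrix of rank $r$ with $|M_{ij}|\le b$. On $\Omega$ we observe independent bits $y_{ij}\in\{0,1\}$ with $\mathbb P(y_{ij}=1)=1/(1+e^{-M_{ij}})$. Take $A_{ij}=\sqrt{n_1n_2}\,e_ie_j^\top$, $M^\star=M/\sqrt{n_1n_2}$, $\Pi=0$, and
$$
\rho_{ij}(z)=4e^b\big(\log(1+e^z)-y_{ij}z\big)+\tfrac12(|z|-b)_+^2 .
$$

**Corollary 2.5.** For every $b$ there is $C_b$ such that the following holds. If $m\ge C_b\mu rn\log^3n$, then with probability at least $1-2n^{-3}$ every second-order critical point of (1.2) satisfies
$$
\frac1{n_1n_2}\big\|\sqrt{n_1n_2}\,Z-M\big\|_F^2\le C_b\frac{\mu rn\log n}{m}.
$$

### 2.6 Comparison with Nuclear Norm Minimization

**Proposition 2.6.** Let $s\ge4$ be a power of two and $M^\star=e_1e_1^\top\in\mathbb R^{s\times s}$. There is an orthonormal basis, scaled as in Section 2.1, for which $K=2s$ and the following holds. For each fixed sampling rate $p<1/2$, with probability tending to one as $s\to\infty$, some matrix of rank at most one fits the data exactly and has smaller nuclear norm than $M^\star$.

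In this basis both the nuclear norm and unpenalized rank-one least squares fail until half of the coefficients are seen. Theorem 2.1 needs only $O(s\log^3s)$ of them.

## 3 Proofs

The only probabilistic input is the following proposition, proved in Appendix B.

**Proposition 3.1.** Assume Model 1, $\|\cdot\|_p\le\|\cdot\|_F$ and $m\ge q$. With probability at least $1-(N+n)^{-3}$, we have $|\Omega|\le Cm$ and the following holds for all $\ell\ge K$ simultaneously. Let $H=L+XDY^\top$, where $L\in T$, $D$ is any diagonal matrix, and $W=[X;Y]$ satisfies $\max_{0\le a\le N}\|B_aW\|_F^2\le\ell$. Put $\Theta=\|L\|_F^2+\|WD\|_F^2$. Then
$$
\big|\|H\|_\Omega^2-\|H\|_p^2\big|\le10^{-3}\|H\|_p^2+C\ell\Theta q^3/m .\tag{3.1}
$$
Under the hypothesis of Theorem 2.1(ii), outside a further event of probability $(N+n)^{-3}$, all such $H$ satisfy
$$
\Big|\frac1m\sum_{a\in\Omega}\xi_a\langle A_a,H\rangle\Big|\le C\nu\sqrt{\ell\Theta q/m}.\tag{3.2}
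$$

We work on the first event from now on.

### 3.1 An Auxiliary Function

Earlier analyses test the optimality conditions along the segment from the current factors to the true ones. We instead mix a random copy of the true factors into columns that are currently of little use.

Let $u_i,v_i$ be the singular vectors of $M^\star$, and put $w_i=[u_i;v_i]$. Choose $j(i)$ with $\tau_i=\sigma_i/d_{j(i)}\in[1,2]$. Let $W^\star=[X^\star;Y^\star]$ have columns $\tau_i^{1/2}w_i$, and let $Q^\star$ have columns $\tau_i^{-1/2}w_i$. Put $\theta^\star=[W^\star;Q^\star]$ and $D^\star=\operatorname{diag}(d_{j(i)})$. Then
$$
X^\star D^\star Y^{\star\top}=M^\star,\qquad W^\star D^\star=\widetilde M^\star Q^\star,\qquad \|B_aW^\star\|_F^2\le2K,\qquad \|\theta^\star\|^2\le5 .\tag{3.3}
$$
Placing column $i$ of $\theta^\star$ in block $j(i)$, and padding with zeros, gives a point with $h<1$ and numerator $\mathcal F(M^\star)$.

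Now fix any $\theta$ with $h(\theta)<1$, so that
$$
\|B_aW\|_F<\alpha,\qquad \|\theta\|_F^2<k/4,\qquad \|\theta\|<32 .\tag{3.4}
$$
Let $\mathcal K_j\subset\mathbb R^{Jk}$ consist of the vectors $\omega$ that

- are supported on block $j$,
- satisfy $U^{\star\top}X\omega=0$ and $V^{\star\top}Y\omega=0$, and
- are orthogonal to the right singular vectors of $\theta$ with singular value above $1$.

By (3.4), $\dim\mathcal K_j\ge k-2r-k/4\ge k/2$. Draw $\omega_1,\dots,\omega_r$ independently, with $\omega_i$ uniform on the unit sphere of $\mathcal K_{j(i)}$. Let $\Xi$ have rows $\omega_i^\top$. Then
$$
\mathbb E\Xi=0,\qquad \mathbb E\Xi\Xi^\top=I_r,\qquad \mathbb E\omega_i\omega_i^\top\preceq\tfrac2kI,\qquad \Xi D=D^\star\Xi .\tag{3.5}
$$
For a function $\phi$, define the auxiliary function
$$
\mathcal L\phi=\limsup_{t\to0}\frac{\mathbb E\phi(\theta_t)-\phi(\theta)}{t^2},\qquad \theta_t=\sqrt{1-t^2}\,\theta+t\,\theta^\star\Xi .
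$$
Here the expectation is over $\Xi$ only. The operator $\mathcal L$ is subadditive. We abbreviate
$$
E=Z-M^\star,\qquad R=\|WD-\widetilde ZQ\|_F^2,\qquad \varepsilon^2=\|E\|_F^2+R,\qquad \Delta\mathcal F=\mathcal F(Z)-\mathcal F(M^\star).
$$

### 3.2 Proof of Theorem 2.1

The next three lemmas hold at every point of the domain, and their constants do not depend on $c_0$ or $C_0$. They are proved in Appendix A.

**Lemma 3.2.** We have
$$
\Delta\mathcal F\ge\frac{\|E\|_F^2}{8\beta}-\frac{C\alpha^2q^3}{m}\varepsilon^2-\zeta
$$
with $\zeta=2\mathcal F(M^\star)$. When (3.2) holds, the same is true with $\zeta=C\nu\alpha\varepsilon\sqrt{q/m}$.

**Lemma 3.3.** We have
$$
\mathcal L\mathcal F\le-\Delta\mathcal F+C\beta\frac rk\varepsilon^2,\qquad \mathcal LR\le-\frac R2+C\|E\|_F^2+C\frac rk\varepsilon^2 .
$$

**Lemma 3.4.** We have $\mathcal Lh\le\epsilon_0-h$, where $\epsilon_0=(N+n)^{-3}\le1/27$.

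Let $\theta$ be second-order critical. Write $f=\mathcal F+\gamma R$ and $\lambda=F(\theta)\ge0$. The identity
$$
f+\lambda h-\lambda=(1-h)(F-\lambda)\tag{3.6}
$$
shows that $\theta$ is second-order critical for $f+\lambda h$. Therefore
$$
0\le\mathcal L(f+\lambda h)\le\mathcal L\mathcal F+\gamma\mathcal LR+\lambda\mathcal Lh .
$$
By Lemma 3.4,
$$
\lambda\mathcal Lh\le\lambda\epsilon_0(1-h)=\epsilon_0f=\epsilon_0\big(\mathcal F(M^\star)+\Delta\mathcal F+\gamma R\big).
$$
Lemma 3.3 now gives
$$
(1-\epsilon_0)\Delta\mathcal F+\frac\gamma4R\le C\gamma\|E\|_F^2+C\beta\frac rk\varepsilon^2+\epsilon_0\mathcal F(M^\star).
$$
Insert Lemma 3.2, and choose $c_0$ so small that $(1-\epsilon_0)/(8\beta)-C\gamma\ge\gamma/4$. We obtain
$$
\frac\gamma4\varepsilon^2\le C\Big(\frac{\beta r}k+\frac{\alpha^2q^3}m\Big)\varepsilon^2+\zeta+\epsilon_0\mathcal F(M^\star).
$$
For large $C_0$, (2.1) makes the first term on the right at most $\gamma\varepsilon^2/8$. Hence
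$$
\frac\gamma8\varepsilon^2\le\zeta+\epsilon_0\mathcal F(M^\star).
$$
The first choice of $\zeta$ gives (i). The second choice, with Young's inequality, gives (ii). ∎

### 3.3 Proof of Theorem 2.2

Let $W$ be second-order critical, and take $W^\star$ as in (2.2). Without a parameterization, such a $W^\star$ exists by the polar decomposition. In either case $W^\star=[U^\star;V^\star]\Sigma^{1/2}O$ for an orthogonal $O$.

Put $\Delta=W-W^\star=[\Delta_X;\Delta_Y]$, $G=WW^\top-W^\star W^{\star\top}$ and $E=XY^\top-M^\star$. Lemma 6 of Ge, Jin and Zheng (2017) states that, for factors aligned in this way,
$$
\|\Delta\Delta^\top\|_F^2\le2\|G\|_F^2,\qquad \sigma_r(W^\star)^2\|\Delta\|_F^2\le\frac{\|G\|_F^2}{2(\sqrt2-1)} .
$$
Since $\sigma_r(W^\star)^2=2\sigma_r$, we get $\sigma_r\|\Delta\|_F^2\le\|G\|_F^2$.

*Sampling error.* Let $\mathcal D(H)=\|H\|_\Omega^2-\|H\|_p^2$. We have $E-\Delta_X\Delta_Y^\top\in T$ and $\|B_a\Delta\|_F\le2\alpha$. Apply (3.1) with factors $\Delta/\sqrt{\sigma_r}$, diagonal matrix $\sigma_rI$, and $\ell=4\alpha^2/\sigma_r$. For both $E$ and $\Delta_X\Delta_Y^\top$ we have $\Theta\le C\|G\|_F^2$. Hence, for large $C_0$,
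$$
|\mathcal D(E)|,\ |\mathcal D(\Delta_X\Delta_Y^\top)|\le\|G\|_F^2/32 .\tag{3.7}
$$

*The numerator.* Call it $f$, and put $P=\frac14\|X^{\star\top}X-Y^{\star\top}Y\|_F^2$. Expanding the balancing term gives
$$
f=\tfrac18\|G\|_F^2+P+\tfrac12\mathcal D(E).
$$
Along $W_t=W-t\Delta$, the matrix $G$ becomes $(1-t)(G-t\Delta\Delta^\top)$, and $P$ becomes $(1-t)^2P$. So $\phi(t)=f(W_t)$ satisfies
$$
\phi''(0)+4\phi'(0)=\tfrac14\|\Delta\Delta^\top\|_F^2-\tfrac34\|G\|_F^2-6P+\mathcal D(\Delta_X\Delta_Y^\top)-3\mathcal D(E).
$$
By (3.7) this is at most $-\frac18\|G\|_F^2-6P$. Also $\frac7{64}\|G\|_F^2\le f\le\frac9{64}\|G\|_F^2+P$. Therefore $\phi''(0)+4\phi'(0)\le-\frac89f$.

*The denominator.* The function $g$ is a squared norm. Hölder's inequality gives $\nabla^2g[H,H]\le2(2q-1)g(H)$ away from the origin. Write $g=g(W)$, $g^\star=g(W^\star)$ and $b=\langle\nabla g(W),W^\star\rangle$. Then $|b|\le2\sqrt{gg^\star}\le g+g^\star$, and
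$$
g(W_t)\le\chi(t):=(1-t)^2g+t(1-t)b+2qt^2g^\star .
$$
Since $(N+1)^{1/q}\le2$, we have $g^\star\le2\sigma_1K/\alpha^2\le1/(12q)$. Hence
$$
\chi''(0)+4\chi'(0)=-6g+2b+4qg^\star\le-4g+6qg^\star\le\tfrac12(1-g).
$$

Let $\lambda=F_0(W)$. As in (3.6), $t=0$ is second-order critical for $\phi+\lambda\chi$. Thus $0\le-\frac89f+\frac12f$. This forces $f=0$, and so $G=0$. ∎

### 3.4 Analysis for the Examples

*Proof of Corollary 2.3.* Let $A_a$ be the signed indicator of class $a$, scaled to have $\|A_a\|_F^2=N$. The matrices $A_a/\sqrt N$ form an orthonormal basis of the structure. A class of size $w$ occupies $w$ distinct rows and $w$ distinct columns. Hence $\|A_a^\top U^\star\|_F^2\le(N/w)\,w\,\mu r/n_1$, and likewise for $V^\star$. Finally $m=pN$ and $q=O(\log n)$. ∎

*Proof of Corollary 2.4.* Let $\bar u_i$ and $\bar v_j$ be the rows of $\bar U$ and $\bar V$. Take $A_{ij}=\sqrt{m_1m_2}\,\bar u_i\bar v_j^\top$. Then $\|H\|_p=\|\bar UH\bar V^\top\|_F=\|H\|_F$. The left singular vectors of $M$ are the columns of $\bar UU^\star$, so
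$$
\|A_{ij}^\top U^\star\|_F^2=m_1m_2\|\bar v_j\|^2\|U^{\star\top}\bar u_i\|^2\le\mu\bar\mu rs_2 .
$$
The other term is bounded in the same way. ∎

*Proof of Corollary 2.5.* The logistic loss has second derivative in $[e^{-|z|}/4,\,1/4]$. So Assumption 1 holds with $\beta=e^b+1$. The $\xi_{ij}$ are centered and bounded by $4e^b$. Also $K\le\mu rn$, and $\mathcal F(M^\star)\le C_b$ because $|\Omega|\le Cm$. Apply Theorem 2.1(ii). ∎

*Proof of Proposition 2.6.* Divide the $s^2$ matrix units into $s$ groups of size $s$. The first group is $e_1e_1^\top,e_2e_2^\top,e_2e_3^\top,\dots,e_2e_s^\top$, in this order. Each other group contains exactly two of the remaining $2s-2$ units from the first row or column.

Let $\mathsf H$ be a Hadamard matrix whose first column is all ones. Replace each group $E_1,\dots,E_s$ by the matrices $A_a=\sqrt s\sum_j\mathsf H_{aj}E_j$. The matrices $A_a/s$ form an orthonormal basis, and (1.1) gives $K=2s$.

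With probability tending to one, the number $b$ of observed indices in the first group is less than $s/2$. Let $w\in\mathbb R^s$ equal $1$ on those indices and $-b/(s-b)$ elsewhere. Put $z=\mathsf H^\top w/s$. Then $z_1=0$, $\mathsf Hz=w$, and $\|z\|^2=b/(s-b)<1$. So $e_2z^\top$ matches every observation and has nuclear norm below $1$. ∎

## 4 Discussion

Up to logarithms, the leverage that governs local recovery also suffices for a benign global landscape. This holds for every dictionary and every linear structure. It requires neither a restricted isometry property nor joint incoherence, and it extends to non-quadratic losses. Correlated parametric factorization becomes optional, because the structure can be placed in the prior.

Several questions remain open.

- The theorems concern the objectives $F$ and $F_0$. They do not cover the additive row penalty of Ge, Lee and Ma.
- We obtain independence of $\kappa$ only with extra columns, and the exact rank only with a factor $\kappa$. We do not know whether both are possible at once for every dictionary.
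- The powers of the logarithm are probably not optimal.
- We give no iteration bounds for particular local search methods.

## Appendix A: Proofs of the Lemmas in Section 3.2

### A.1 Preliminaries

Let $P^\star=\operatorname{diag}(U^\star U^{\star\top},V^\star V^{\star\top})$ and $W_\perp=(I-P^\star)W=[X_\perp;Y_\perp]$. Put $S=WD-\widetilde ZQ$, so that $R=\|S\|_F^2$.

Since $(I-P^\star)\widetilde M^\star=0$, we have $W_\perp D=(I-P^\star)(S+\widetilde EQ)$. With (3.4) this gives
$$
\|W_\perp D\|_F^2\le C\varepsilon^2 .\tag{A.1}
$$
Moreover $\|B_aP^\star\|_F^2\le K$, so for $0\le a\le N$,
$$
\|B_aW_\perp\|_F\le\|B_aW\|_F+\|B_aP^\star\|_F\|W\|\le\alpha+32\sqrt K\le2\alpha .\tag{A.2}
$$

### A.2 Proof of Lemma 3.2

We have $E=\mathcal P_TE+X_\perp DY_\perp^\top$. By (A.1) and (A.2), Proposition 3.1 applies to $E$ with $\ell=4\alpha^2$ and $\Theta\le C\varepsilon^2$. Together with Assumption 2, it yields
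$$
\tfrac14\|E\|_\Omega^2+\Pi(Z)\ge\frac{\|E\|_F^2}{8\beta}-\frac{C\alpha^2q^3}m\varepsilon^2 .
$$
It remains to show that $\Delta\mathcal F\ge\frac14\|E\|_\Omega^2+\Pi(Z)-\zeta$.

Nonnegativity and strong convexity give $\rho_a(z)+\rho_a(z')\ge(z-z')^2/4$. This proves the claim for $\zeta=2\mathcal F(M^\star)$. Strong convexity also gives
$$
\Delta\mathcal F\ge\frac1m\sum_{a\in\Omega}\xi_a\langle A_a,E\rangle+\tfrac12\|E\|_\Omega^2+\Pi(Z).
$$
With (3.2), this proves the claim for the second choice of $\zeta$. ∎

### A.3 Proof of Lemma 3.3

Along $\theta_t$ we have $Z_t=Z+tZ_1+t^2Z_2+O(t^3)$, where
$$
Z_1=\sum_{i=1}^r\sqrt{\tau_i}\,\big[u_i(YD\omega_i)^\top+(XD\omega_i)v_i^\top\big],\qquad Z_2=X^\star D^\star\Xi\Xi^\top Y^{\star\top}-Z .
$$
By (3.3) and (3.5), $\mathbb EZ_1=0$ and $\mathbb EZ_2=-E$.

The definition of $\mathcal K_j$ gives $XD\omega_i\perp U^\star$ and $YD\omega_i\perp V^\star$. So the $2r$ terms of $Z_1$ are mutually orthogonal, and (3.5) and (A.1) give
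$$
\mathbb E\|Z_1\|_F^2=\sum_i\tau_i\,\mathbb E\|W_\perp D\omega_i\|^2\le\frac{4r}k\|W_\perp D\|_F^2\le C\frac rk\varepsilon^2 .\tag{A.3}
$$

Since $Z_1\in T$, (3.1) and (2.1) give $\|Z_1\|_\Omega^2\le2\|Z_1\|_F^2$. Smoothness of the losses and of the prior therefore implies
$$
\mathcal L\mathcal F\le-\langle\nabla\mathcal F(Z),E\rangle+\tfrac32\beta\,\mathbb E\|Z_1\|_F^2 .
$$
By convexity, $\langle\nabla\mathcal F(Z),E\rangle\ge\Delta\mathcal F$. With (A.3), this is the first claim.

For the second claim, (3.3) and (3.5) give $W^\star\Xi D=\widetilde M^\star Q^\star\Xi$. Hence
$$
\begin{aligned}
S_t&=\sqrt{1-t^2}\,(WD-\widetilde Z_tQ)+t(\widetilde M^\star-\widetilde Z_t)Q^\star\Xi\\
&=S-t\big(\widetilde Z_1Q+\widetilde EQ^\star\Xi\big)-t^2\big(\tfrac12S+\widetilde Z_2Q+\widetilde Z_1Q^\star\Xi\big)+O(t^3).
\end{aligned}
$$
The term linear in $t$ has mean zero, so
$$
\mathcal LR=-R+\mathbb E\|\widetilde Z_1Q+\widetilde EQ^\star\Xi\|_F^2+2\langle S,\widetilde EQ\rangle-2\mathbb E\langle S\Xi^\top,\widetilde Z_1Q^\star\rangle .
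$$
Here $\|Q\|$ and $\|Q^\star\|$ are bounded by absolute constants. By (3.5),
$$
\mathbb E\|\widetilde EQ^\star\Xi\|_F^2=\|\widetilde EQ^\star\|_F^2,\qquad \mathbb E\|S\Xi^\top\|_F^2\le\frac{2r}kR\le R .
$$
Young's inequality gives $\mathcal LR\le-R/2+C\|E\|_F^2+C\mathbb E\|Z_1\|_F^2$. Now use (A.3). ∎

### A.4 Proof of Lemma 3.4

We use the convexity inequality $qx^{q-1}(y-x)\le y^q-x^q$ for $x,y\ge0$.

*The Frobenius terms.* For a fixed matrix $B$, let $x=\|B\theta\|_F^2$ and $x^\star=\|B\theta^\star\|_F^2$. Along $\theta_t$, the coefficient of $t$ in $x$ is $2\langle B\theta,B\theta^\star\Xi\rangle$. By (3.5) it has mean zero and second moment at most $8xx^\star/k$. The coefficient of $t^2$ has mean $x^\star-x$. Since $k\ge4q$,
$$
\mathcal Lx^q\le qx^{q-1}\Big(x^\star-x+\frac{4(q-1)}kx^\star\Big)\le(2x^\star)^q-x^q .
$$
This covers $\|B_aW\|_F^2$, for which $x^\star\le2K$, and $\|\theta\|_F^2$, for which $x^\star\le5r$.

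*The trace term.* Let $\Gamma=\theta\theta^\top$ have eigenvalues $x_1,\dots,x_{2n}$, and work in an eigenbasis. Put $P=\theta^\star\Xi\theta^\top$ and $\varphi(x,y)=\sum_{b=0}^{q-2}x^by^{q-2-b}$. Expanding to second order,
$$
\mathcal L\operatorname{tr}\Gamma^q=q\operatorname{tr}\big[\Gamma^{q-1}(\theta^\star\theta^{\star\top}-\Gamma)\big]+\frac q2\sum_{i,l}\varphi(x_i,x_l)\,\mathbb E(P_{il}+P_{li})^2 .
$$
By symmetry of $\varphi$, the last term is at most $2q\sum_{i,l}\varphi(x_i,x_l)\mathbb EP_{il}^2$.

Each vector $\theta\omega_i$ has norm at most $1$ and lies in the span of the eigenvectors with eigenvalue at most $1$. So $P_{il}=0$ unless $x_l\le1$, and in that case $\varphi(x_i,x_l)\le\max(x_i,2)^{q-1}$. Also $\mathbb EPP^\top\preceq\theta^\star\theta^{\star\top}\preceq5I$. Therefore
$$
\mathcal L\operatorname{tr}\Gamma^q\le\sum_i\big[qx_i^{q-1}(15-x_i)+5q2^q\big]\le4n\cdot15^q-\operatorname{tr}\Gamma^q .
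$$

Adding the three contributions and using (2.1), we get
$$
\mathcal Lh+h\le(N+1)\Big(\frac{4K}{\alpha^2}\Big)^q+\Big(\frac{40r}k\Big)^q+4n\Big(\frac{15}{2^{10}}\Big)^q\le4(N+n)2^{-6q}\le\epsilon_0 .\qquad∎
$$

## Appendix B: Proof of Proposition 3.1

Let $\hat B_0=I$, and let $\hat B_1,\dots,\hat B_N$ be symmetric matrices of size $d\le n^2$ and norm at most $N$. Let $\mathcal X$ be the set of vectors $x\in\mathbb R^N$ of the form
$$
x_a=\sum_is_i\,u_i^\top\hat B_au_i,\qquad\text{where}\quad\sum_is_i^2\|u_i\|^2\le1,\quad\max_{0\le a\le N}\sum_i\|\hat B_au_i\|^2\le1 .
$$
The sums are finite, and the scalars $s_i$ and vectors $u_i$ are otherwise arbitrary. Clearly $\mathcal X=-\mathcal X$, and the Cauchy–Schwarz inequality gives $\mathcal X\subset[-1,1]^N$. We prove concentration on $\mathcal X$, and then embed the matrices of Proposition 3.1 into it.

**Step 1: finitely many scales.** Let $\mathcal R=\{\pm1,\pm2,\pm4,\dots,\pm2^q\}$. We may assume that $s_i\in\mathcal R$, provided the two bounds above are relaxed to $3$ and $2$.

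To see this, discard terms with $s_i=0$. Let $s_i'\in\mathcal R$ have the sign of $s_i$ and the least modulus that is at least $|s_i|$, or modulus $2^q$ if there is none. Put $u_i'=\sqrt{s_i/s_i'}\,u_i$, which leaves $x$ unchanged.

- If $|s_i|\le2^q$, then $\|\hat B_au_i'\|\le\|\hat B_au_i\|$ and $s_i'^2\|u_i'\|^2\le(2s_i^2+1)\|u_i\|^2$.
- If $|s_i|>2^q\ge N$, then both $s_i'^2\|u_i'\|^2$ and $\|\hat B_au_i'\|^2$ are at most $s_i^2\|u_i\|^2$.

Now sum over $i$, using $\sum_i\|u_i\|^2\le1$, which is the constraint for $a=0$.

**Step 2: a potential.** Fix $t>0$ and put $d_0=d|\mathcal R|$, so that $\log d_0\le Cq$. For a sequence of indices $a_1,\dots,a_b$ and real numbers $\epsilon_1,\dots,\epsilon_b$, set
$$
G=\sum_l\epsilon_l\hat B_{a_l},\qquad V=\sum_l\hat B_{a_l}^2,\qquad \Phi=\frac1{d_0}\sum_{s\in\mathcal R}\operatorname{tr}\exp\Big(\frac tsG-\frac{t^2}{2s^2}V\Big).
$$
The empty sequence has $\Phi=1$. For $x\in\mathcal X$,
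$$
\sum_l\epsilon_lx_{a_l}=\sum_i\frac{s_i^2}t\,u_i^\top\Big(\frac t{s_i}G-\frac{t^2}{2s_i^2}V\Big)u_i+\frac t2\sum_iu_i^\top Vu_i .
$$
Each matrix in parentheses has largest eigenvalue at most $\log(d_0\Phi)$. By Step 1,
$$
\sum_l\epsilon_lx_{a_l}\le\frac3t\log_+(d_0\Phi)+tb .\tag{B.1}
$$

Suppose we append an index $a$ with a random coefficient $\epsilon$ satisfying $\mathbb Ee^{y\epsilon}\le e^{y^2/2}$ for all $y$. Then $\mathbb E\exp(y\epsilon\hat B_a-y^2\hat B_a^2/2)\preceq I$. By the Golden–Thompson inequality, the new potential satisfies
$$
\mathbb E\Phi_{\rm new}\le\Phi .\tag{B.2}
$$

**Step 3: covering numbers.** We claim that for $0<\eta\le1$, the set $\mathcal X$ has an $\eta$-net in $\ell_\infty$ of cardinality at most $\exp(Cq^2/\eta^2)$.

Take $t=\eta/2$. Given a sequence, let $\Phi_a^\pm$ be the potential after appending the index $a$ with coefficient $\pm1$. Define the prediction
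$$
\hat x_a=\frac3{2t}(\Phi_a^+-\Phi_a^-).
$$
By (B.2), $\Phi_a^++\Phi_a^-\le2\Phi$. Hence $\epsilon\hat x_a\ge\frac3t(\Phi_a^\epsilon-\Phi)$ for $\epsilon=\pm1$.

Fix $x\in\mathcal X$ and start from the empty sequence. As long as some $a$ has $|x_a-\hat x_a|>\eta$, append that $a$ with $\epsilon=\operatorname{sign}(x_a-\hat x_a)$. After $b$ steps, use (B.1), the bound $\log_+(d_0\Phi)\le\log d_0+\Phi$, and telescoping to get
$$
b\eta\le\frac3t(\log d_0+\Phi)+tb-\frac3t(\Phi-1).
$$
So the process stops after $b\le12(1+\log d_0)/\eta^2$ steps. The final prediction is within $\eta$ of $x$ in every coordinate. It is determined by the sequence alone, and each step has $2N$ possible values. This proves the claim.

**Step 4: isometry on $\mathcal X$.** Let $\delta=10^{-4}$ and $t_j=(1+\delta)^{-j}$. Let $j_0=O(q)$ be the first index with $t_{j_0}^2\le1/m$.

For $x\in\mathcal X$ and $0\le j\le j_0$, take a net point $\hat x$ at accuracy $(t_j-t_{j+1})/2$. Put $I_j=\{a:|\hat x_a|\ge(t_j+t_{j+1})/2\}$. Then
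$$
\{a:|x_a|\ge t_j\}\subset I_j\subset\{a:|x_a|\ge t_{j+1}\}.
$$
Consequently the vector $\psi=\sum_{j\le j_0}(t_j^2-t_{j+1}^2)\mathbf 1_{I_j}$ satisfies
$$
(1+\delta)^{-2}x_a^2-1/m\le\psi_a\le(1+\delta)^2x_a^2 .\tag{B.3}
$$

As $x$ varies, $I_j$ takes at most $\exp(Cq^2/t_j^2)$ values. Apply Bernstein's inequality and a union bound. With probability at least $1-(N+n)^{-3}$, we have $|\Omega|\le Cm$, and all these sets satisfy
$$
\Big||\Omega\cap I_j|-\sum_{a\in I_j}p_a\Big|\le\delta\sum_{a\in I_j}p_a+\frac{Cq^2}{t_j^2}.
$$
Multiply by $t_j^2-t_{j+1}^2$, sum over $j$, and use (B.3). For every $x\in\mathcal X$ we obtain
$$
\Big|\sum_{a\in\Omega}x_a^2-\sum_ap_ax_a^2\Big|\le10^{-3}\sum_ap_ax_a^2+Cq^3 .\tag{B.4}
$$

**Step 5: noise.** We may assume $\nu>0$. Condition on $\Omega$. Form the sequence of all $a\in\Omega$ with coefficients $\xi_a/\nu$, and take $t=\sqrt{q/m}$. By (B.2) and Markov's inequality, $\Phi\le(N+n)^3$ except with probability $(N+n)^{-3}$. Then (B.1) and $|\Omega|\le Cm$ give
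$$
\sup_{x\in\mathcal X}\Big|\sum_{a\in\Omega}\xi_ax_a\Big|\le C\nu\sqrt{qm}.\tag{B.5}
$$

**Step 6: embedding.** From $\|A_a\|_p\le\|A_a\|_F$ we get $\|A_a\|_F^2\le m/p_a\le N^2$. Regard $g_a=\operatorname{vec}(\mathcal P_TA_a)$ as a matrix with one column, and take $\hat B_a=B_a\oplus\widetilde g_a$ for $a\in[N]$. These matrices have size $n+n_1n_2+1\le n^2$ and norm at most $N$.

Given $H=L+XDY^\top$ as in the proposition, use the following pairs $(s_i,u_i)$:

- for each column $W_i$ of $W$, the pair $(D_{ii}/2,\ W_i\oplus0)$;
- if $L\ne0$, the pair $\big(\|L\|_F/2,\ 0\oplus[\operatorname{vec}(L)/\|L\|_F;\,1]\big)$.

Since $\|g_a\|^2\le K\le\ell$ and $2\le K$, these pairs satisfy
$$
\sum_is_iu_i^\top\hat B_au_i=\langle A_a,H\rangle,\qquad\sum_is_i^2\|u_i\|^2\le\Theta,\qquad\max_{0\le a\le N}\sum_i\|\hat B_au_i\|^2\le3\ell .
$$
Rescaling the $s_i$ and the $u_i$ shows that the vector $(\langle A_a,H\rangle)_{a\in[N]}$ lies in $\sqrt{3\ell\Theta}\,\mathcal X$. Now (B.4) gives (3.1), and (B.5) gives (3.2). ∎
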